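\documentclass{llncs}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}
\usepackage{fullpage}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Pone}{\ensuremath{\mathcal{P}_1}}
\newcommand{\Ptwo}{\ensuremath{\mathcal{P}_2}}
\newcommand{\Inf}{\ensuremath{\mathsf{Inf}}}
\newcommand{\Sup}{\ensuremath{\mathsf{Sup}}}
\newcommand{\Any}{\ensuremath{\mathsf{Any}}}
\newcommand{\Win}{\mathsf{Win}}
\newcommand{\Reach}{\mathsf{Reach}}
\newcommand{\lo}{\mathit{lo}}
\newcommand{\hi}{\mathit{hi}}
\newcommand{\head}[1]{\smallskip\noindent\textbf{#1}}
\spnewtheorem{fact}{Fact}{\bfseries}{\itshape}

\title{The Exact Complexity of Multi-Dimensional Total-Payoff Games}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
We study two-player games on graphs whose edges carry integer vectors, in which one player must secure a threshold on the total-payoff in every dimension. Chatterjee, Doyen, Randour and Raskin proved these games undecidable with five dimensions. We determine their complexity for every number $k\ge2$ of dimensions. For two dimensions, the infimum and supremum variants are both $(i)$~EXPSPACE-complete with binary weights, and $(ii)$~PSPACE-complete with unary weights. For three or more dimensions the variants separate: $(i)$~the infimum variant is $\Sigma^0_1$-complete, while $(ii)$~the supremum variant is $\Sigma^1_1$-complete, and so lies outside the arithmetical hierarchy.
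\end{abstract}

\section{Introduction}

\head{Total-payoff games.}
Two players move a token forever along the edges of a finite graph. Each edge carries a vector of $k$ integers, describing its effect on $k$ resources, and these vectors are added up along the play. The \emph{infimum} and \emph{supremum total-payoff} are the componentwise lower and upper limits of the running sum. Unlike an energy objective, a total-payoff objective tolerates temporary debts of any size. Unlike a mean-payoff objective, it is sensitive to every unit gained or lost.

\head{Decision problems.}
The \emph{threshold problem} asks whether player~1 can guarantee a total-payoff at least equal to a given vector. For $k=1$ it is in NP~$\cap$~coNP~\cite{GS09}. Chatterjee, Doyen, Randour and Raskin~\cite[Theorem~1]{CDRR15} reduced the halting problem to both of its variants for $k=5$. Their theorem does not say where undecidability starts, how hard the problem is below that point, or how undecidable it is above. We answer these three questions (Table~\ref{tab:results}).

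\begin{table}[htb]
\centering
\begin{tabular}{|l||c|c|}
\hline
 & infimum total-payoff & supremum total-payoff\\
\hline\hline
~$k=1$ & NP $\cap$ coNP~\cite{GS09} & NP $\cap$ coNP~\cite{GS09}\\
\hline
~$k=2$, unary weights & \textbf{PSPACE-c.} (Thm.~\ref{thm:two}) & \textbf{PSPACE-c.} (Thm.~\ref{thm:two})\\
\hline
~$k=2$, binary weights~ & ~\textbf{EXPSPACE-c.} (Thm.~\ref{thm:two})~ & ~\textbf{EXPSPACE-c.} (Thm.~\ref{thm:two})~\\
\hline
~$k\ge3$ & $\mathbf{\Sigma^0_1}$\textbf{-c.} (Thm.~\ref{thm:three}) & $\mathbf{\Sigma^1_1}$\textbf{-c.} (Thm.~\ref{thm:three})\\
\hline
\end{tabular}
\vspace*{2mm}
\caption{The threshold problem with $k$ dimensions (c.\ for complete). Bold entries are proved here. Undecidability for $k\ge5$ is due to~\cite{CDRR15}.}
\label{tab:results}
\end{table}

\head{Our contributions.}
\begin{enumerate}
\item \emph{Two dimensions.} We prove matching upper and lower bounds for both variants. The difficulty is that winning plays need not stay in any half-plane parallel to an axis. With two loops of weights $(1,-2)$ and $(-2,1)$, player~1 meets every supremum threshold, but only by running ever larger debts in each dimension in turn~\cite{CDRR15}. We show that the boundaries of the winning regions nevertheless lie in belts of pseudo-polynomial width around rays from the origin. The main step (Lemma~\ref{lem:credit}) replaces each excursion into a large debt by a single edge of small weight, and so obtains an energy game.
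\item \emph{Three or more dimensions.} The infimum variant is as hard as the halting problem and no harder, and finite memory suffices for player~1. The supremum variant is $\Sigma^1_1$-complete, and player~1 may win without having a computable winning strategy.
\end{enumerate}

\head{Related work.}
We know of no published result on total-payoff games with two, three or four dimensions. Multi-dimensional mean-payoff and energy games are decidable~\cite{VCDHRR15,BJK10,JLS15}. Reaching an exact vector is undecidable in two-dimensional games~\cite{NPR16}, which implies undecidability of average-energy games with three dimensions~\cite{BHMRZ17}. Hunter and Raskin~\cite{HR14} relate one-dimensional total-payoff games with interval objectives to one-counter games.

Several of our tools are borrowed. Belts come from the study of simulation between one-counter nets, begun by Abdulla and \v{C}er\={a}ns~\cite{AC98}. Hofman, Lasota, Mayr and Totzke~\cite{HLMT16} obtained polynomial belts there, and this is the closest precedent for Lemma~\ref{lem:belts}. Their game stops when a counter would become negative, whereas ours is played on the whole plane with a condition in the limit. Projecting the weights on a direction is the hyperplane separation technique of~\cite{CV13}. Lemma~\ref{lem:osc} adapts the ``black-white vector travel'' of Jan\v{c}ar, Osi\v{c}ka and Sawa~\cite{JOS23}. Summarizing an excursion by one move is inspired by pushdown games~\cite{Wal01}, and self-covering trees appear in~\cite{BJK10}. Our lower bounds follow~\cite{CDRR15} in letting the opponent challenge a simulated step, with a more economical encoding of the counters.

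\section{Preliminaries}

\head{Game structures.}
A game is a tuple $G=(S_1,S_2,E,k,w)$. The finite set of states $S=S_1\uplus S_2$ is divided between players \Pone\ and \Ptwo, every state has an outgoing edge in $E$, and $w\colon E\to\Z^k$ gives the weights. We allow parallel edges, since subdivision removes them. Vectors are compared componentwise, and $\one=(1,\dots,1)$.

A \emph{configuration} is a pair $(s,u)\in S\times\Z^k$, and $u$ is its \emph{sum}. The owner of $s$ picks an edge $e$ from $s$ to some $s'$, which leads to $(s',u+w(e))$. A \emph{play} is an infinite sequence $(s_0,u_0)(s_1,u_1)\dots$ of such moves. Strategies may depend on the whole history. A \emph{sink} is a state whose only edge is a loop.

\head{Objectives.}
A play satisfies
\begin{itemize}
\item \Inf\ if, for each coordinate $q$, we have $u_i(q)\ge0$ for all but finitely many $i$;
\item \Sup\ if, for each coordinate $q$, we have $u_i(q)\ge0$ for infinitely many $i$;
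\item the \emph{energy} objective if $u_i\ge0$ for all $i$.
\end{itemize}
These objectives are Borel, hence determined~\cite{Mar75}. Once the objective is fixed, $\Win_s$ denotes the set of $u$ such that \Pone\ wins from $(s,u)$. It is upward closed. As \Inf\ and \Sup\ ignore finite prefixes, a winning strategy of either player for them only visits configurations from which that player wins.

\head{Decision problem.}
Sums are integers, so \Pone\ can guarantee infimum (resp.\ supremum) total-payoff at least $v\in\mathbb{Q}^k$ from $s$ iff he wins \Inf\ (resp.\ \Sup) from $(s,-\lceil v\rceil)$. This is the \emph{threshold problem}. We may place $-\lceil v\rceil$ on a new initial edge, and we encode it like the weights.

\head{Known results.}
Our upper bounds use three facts. The first is memoryless determinacy of mean-payoff games.

\begin{fact}[\cite{EM79}]\label{fact:mp}
A one-dimensional game has a set $U\subseteq S$, computable in polynomial space, and memoryless strategies $\sigma$ of \Pone\ and $\rho$ of \Ptwo\ with the following properties. Plays from $U$ consistent with $\sigma$ stay in $U$, and all their cycles have positive weight. Plays from $S\setminus U$ consistent with $\rho$ stay in $S\setminus U$, and all their cycles have non-positive weight.
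\end{fact}

\begin{fact}[{\cite[Sect.~3]{JLS15}}]\label{fact:energy}
There is a polynomial $\kappa$ with positive integer coefficients such that, in a two-dimensional energy game with at most $n$ states and weights of absolute value at most $W$, if \Pone\ wins from $(s,u)$ for some $u$, then he wins from $(s,\kappa(n,W)\one)$. Whether he does is decidable in time polynomial in $n$ and $W$.
\end{fact}

\begin{fact}[\cite{Ser06,Ser03}]\label{fact:oc}
Parity games on one-counter automata with unit updates and zero tests can be solved in polynomial space, the initial counter value being given in unary. For each control state, the set of counter values from which \Pone\ wins is ultimately periodic.
\end{fact}

\section{Games with Two Dimensions}\label{sec:two}

We write $u=(x,y)$. Replace each edge by a path with weights in $\{-1,0,1\}^2$ along which each coordinate moves monotonically. In each coordinate the new sums lie between consecutive old ones, so \Inf\ and \Sup\ are unaffected. Let $n$ be the resulting number of states. It is polynomial in the input for unary weights and exponential for binary weights. We assume such unit weights until the lower bounds, and aim at space polynomial in $n$.

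The \emph{credit} of a state $s$ is $\theta(s)=\inf\{t\in\Z \mid t\one\in\Win_s\}$. The state is \emph{full} if $\theta(s)=-\infty$, that is, $\Win_s=\Z^2$. It is \emph{empty} if $\theta(s)=+\infty$, that is, $\Win_s=\emptyset$. Otherwise it is \emph{proper}.

To reason about \Ptwo\ we use one more objective. A play satisfies \Any\ if $x\ge0$ or $y\ge0$ holds infinitely often. The \emph{dual} of $G$ exchanges the players and negates the weights. Then \Ptwo\ wins against \Inf\ from $(s,u)$ in $G$ iff \Pone\ wins \Any\ from $(s,-u-\one)$ in the dual.

In Sect.~\ref{sec:belts} we solve the game given its full states, its empty states and a bound on the finite credits. Sect.~\ref{sec:credit} proves the main bound on credits. Sect.~\ref{sec:algo} derives the remaining bounds and computes the full and empty states.

\subsection{Belts}\label{sec:belts}

\head{Truncated games.}
Let $T,B\subseteq S$ be disjoint and let $C\ge1$ be an integer. The game $G[T,B,C]$ is played like $G$, but it stops at $(s,u)$
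\begin{itemize}
\item with a win for \Pone\ if $s\in T$, or if $s\notin B$ and $u\ge C\one$;
\item with a win for \Ptwo\ if $s\in B$, or if $s\notin T$ and $u\le-C\one$.
\end{itemize}
Plays that never stop are judged by the objective, here \Inf\ or \Sup. Suppose that $T$ is the set of full states, $B$ is the set of empty states, and $C>|\theta(s)|$ for all proper $s$. Then $G[T,B,C]$ has the same winning regions as $G$, and we call it an \emph{exact} truncation.

Let $\Lambda$ be the set of fractions in $[0,1]$ with denominator at most $2n$, and put $\ell_\lambda(x,y)=(1-\lambda)x+\lambda y$. On each side of the diagonal, one such form decides the winner outside a belt.

\begin{lemma}\label{lem:belts}
Let $M=C+6n^3$. For each of the half-planes $x\ge y$ and $x\le y$, one can compute in polynomial space numbers $\lambda_s\in\Lambda$, for $s\notin T\cup B$, with the following property. For $u$ in that half-plane, \Pone\ wins $G[T,B,C]$ from $(s,u)$ if $\ell_{\lambda_s}(u)\ge M$, and \Ptwo\ wins if $\ell_{\lambda_s}(u)\le-M$.
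\end{lemma}

\begin{proof}
By symmetry we treat $x\ge y$. Let $\ell_0,\dots,\ell_m$ be the forms $\ell_\lambda$ in increasing order of $\lambda\in\Lambda$. Then $m\le3n^2$, and $x=\ell_0(u)\ge\dots\ge\ell_m(u)=y$ on the half-plane. A move changes each form by at most~$1$. If $v=(a,b)$ is the weight of a simple cycle and $j<m$, then
\begin{equation}\label{eq:farey}
\ell_{j+1}(v)>0\ \Longrightarrow\ \ell_j(v)\ge0 .
\end{equation}
Otherwise $\lambda\mapsto\ell_\lambda(v)$ would vanish strictly between two consecutive elements of $\Lambda$, although its root $a/(a-b)$ has denominator at most $2n$.

Turn the states of $T$ and $B$ into sinks with loops $\one$ and $-\one$ respectively. Let $U_{m+1}=S$. For $j=m,\dots,1$, apply Fact~\ref{fact:mp} to the subgame induced by $U_{j+1}$ with weights $\ell_j\circ w$, obtaining $U_j$, $\sigma_j$ and $\rho_j$. By induction, \Pone\ can stay in $U_j$ and \Ptwo\ cannot leave it, so the subgames are well defined. We have $T\subseteq U_1$ and $B\cap U_m=\emptyset$. Put $U_0=\emptyset$. The \emph{index} of $s$ is the $j$ with $s\in U_{j+1}\setminus U_j$, and we choose $\lambda_s$ so that $\ell_{\lambda_s}=\ell_j$.

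\emph{Player \Pone.} We show by downward induction on $j$ that he wins from $(s,u)$ if $s\in U_{j+1}\setminus B$, $x\ge y$ and $\ell_j(u)\ge M$. For $j=m$ we have $u\ge C\one$. For $j<m$ he plays $\sigma_{j+1}$. The play stays in $U_{j+1}$, and $\ell_{j+1}$ tends to $+\infty$ unless the game stops. A finite path decomposes into simple cycles and fewer than $n$ other edges, so by~\eqref{eq:farey} the value of $\ell_j$ stays at least $M-n$. In particular the game does not stop in favor of \Ptwo. If $x<y$ ever holds, then at the first such moment $y-x\le2$. Hence $x\ge M-n-2\ge C$, and \Pone\ has won. Otherwise $\ell_{j+1}$ reaches $M$ with $x\ge y$, and the induction hypothesis applies.

\emph{Player \Ptwo.} Let $s\notin T$ have index $j$, with $x\ge y$ and $\ell_j(u)\le-M$. If $j=0$, then $u\le-C\one$. Otherwise \Ptwo\ plays $\rho_i$ in the states of index $i$. The index then never decreases, so $T$ is avoided. As long as $x\ge y$, follow the value of the form associated with the current index. It rises by at most $n-1$ while the index is constant, and by at most $1$ on a move that increases the index. Hence $y\le-M+mn\le-C-1$, and the game does not stop in favor of \Pone. If $x\ge y$ holds forever, both \Inf\ and \Sup\ fail. Otherwise, just before $x<y$ first holds, we have $x\le y+1$ and so $u\le-C\one$.\qed
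\end{proof}

Inside a belt, a sum is determined by $x-y$ and a bounded amount of information. What remains is therefore a one-counter game.

\begin{lemma}\label{lem:solve}
The winner of $G[T,B,C]$ from $(s,(x,y))$ can be computed in space polynomial in $n+C+|x|+|y|$. Moreover, there is $p\ge1$ such that, for $s\notin T\cup B$ and $|x-y|$ large enough, the winner does not change when the sum is moved away from the diagonal by the integer vector $\pm p(\lambda_s,\lambda_s-1)$.
\end{lemma}

\begin{proof}
Stop the game as soon as Lemma~\ref{lem:belts} names a winner. The remaining configurations satisfy $|\ell_{\lambda_s}(u)|<M$. Let $Z=16n^2M$. Polynomially many of them have $|x-y|\le Z$, and we store these in the finite control. For the others, we store in the control the state, the sign of $x-y$ and the value $z=\ell_{\lambda_s}(u)$, which has polynomially many possibilities. The counter holds $|x-y|-Z$.

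We check that the control suffices when $x-y>Z$; the other side is symmetric. We have $x=z+\lambda_s(x-y)$ and $y=z-(1-\lambda_s)(x-y)$. So either $x=z$ or $x>C$, according to $\lambda_s$, and likewise either $y=z$ or $y<-C$. Thus the control determines the signs of $x$ and $y$, and whether the game stops. A move to $(s',(x',y'))$ with $\lambda_{s'}=\lambda_s$ changes $z$ by a known amount, and $x-y$ by at most~$2$. If $\lambda_{s'}\ne\lambda_s$, the change of form subtracts $(\lambda_{s'}-\lambda_s)(x'-y')$, whose absolute value is at least $(Z-2)/(4n^2)\ge3M$. The move then leaves the belt, on a side given by the sign of $\lambda_{s'}-\lambda_s$.

Now \Inf\ is a co-B\"uchi condition. With one more bit for the coordinate that is awaited, \Sup\ is a B\"uchi condition. Both claims follow from Fact~\ref{fact:oc}, since the given translation preserves $z$ and adds $p$ to the counter.\qed
\end{proof}

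\subsection{Bounding the Credits}\label{sec:credit}

In this subsection the objective is \Sup\ or \Any. What they share is that \Pone\ wins if $u\ge0$ holds infinitely often.

\head{Frontiers.}
For a non-full state $s$ and large $t$, let
\[
X_s(t)=\min\{x\mid (x,-t)\in\Win_s\}\in\Z\cup\{+\infty\}.
\]
This function is non-decreasing, and $X_s(t)\ge\theta(s)$ when $s$ is proper and $t>|\theta(s)|$. Apply Lemmas~\ref{lem:belts} and~\ref{lem:solve} to an exact truncation, of the dual game in the case of \Any. No bound on $C$ is needed for this. There are two possibilities.
\begin{itemize}
\item The state $s$ is empty, or $\lambda_s=1$. Then $X_s(t)=+\infty$ for large $t$.
\item The state $s$ is proper and $\lambda_s<1$. We call $\alpha_s=\lambda_s/(1-\lambda_s)\in[0,2n]$ its \emph{slope}. Then $X_s(t)-\alpha_st$ is ultimately periodic.
\end{itemize}
Let $R$ be the set of states of the second kind. For $s\in R$, let $\lo_s$ and $\hi_s$ be the least and greatest values of $X_s(t)-\alpha_st$ over its periodic part. Fix $t_0$ from which on all these descriptions hold.

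The frontiers may be very far from the origin, for all we know at this point. We first show that each of them is nearly straight.

\begin{lemma}\label{lem:osc}
For all $s\in R$, we have $\hi_s-\lo_s\le2n^2$.
\end{lemma}

\begin{proof}
If $\alpha_s=0$, then $X_s$ is non-decreasing and ultimately periodic, hence ultimately constant. Fix a slope $\alpha>0$. Let $\delta$ be the largest value of $\hi_s-\lo_s$ over the states of slope $\alpha$, and let $h(x,y)=x+\alpha y$. For such a state $s$ and a point $u$ with $y\le-t_0$,
\begin{equation}\label{eq:h}
u\in\Win_s\Rightarrow h(u)\ge\lo_s,\qquad u\notin\Win_s\Rightarrow h(u)\le\hi_s-1 .
\end{equation}
Let $d\in\Z^2$ satisfy $h(d)=\delta-1$. A \emph{witness} for $d$ is a configuration $(s,u)$ with $s$ of slope $\alpha$, $u\in\Win_s$ and $u+d\notin\Win_s$. By~\eqref{eq:h}, every witness with low enough $y$ has $h(u)=\lo_s$. Call $d$ \emph{good} if it has witnesses with arbitrarily low $y$. Good vectors exist: in a state attaining $\delta$, take a winning point with $h=\lo_s$ and a losing point with $h=\hi_s-1$, and translate both by multiples of the period.

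We claim that for every good $d$ there is $v\in\Z^2$ with $1\le|v(2)|\le n$ such that $d+v$ and $d-v$ are both good. Take a witness $(s_0,u_0)$ with $y_0$ very low. Let a winning strategy of \Pone\ from $(s_0,u_0)$ play against a winning strategy of \Ptwo\ from $(s_0,u_0+d)$. This yields one path, with sums $u_i=(x_i,y_i)$ such that $u_i\in\Win_{s_i}$ and $u_i+d\notin\Win_{s_i}$ for all~$i$.

Consider this path up to the first index with $|y_i-y_0|=n$, or all of it if there is no such index. On this part each $s_i$ belongs to $R$, and $|x_i+\alpha_{s_i}y_i|$ is bounded in terms of $G$ and $d$ alone. Consecutive sums are adjacent, and lines of different slopes diverge. So, for $y_0$ low enough, all these states have slope $\alpha$. Each $(s_i,u_i)$ is then a witness, and $h(u_i)=\lo_{s_i}$. As $\alpha>0$, both $u_i$ and $u_i+d$ have a positive first coordinate and a negative second one. The part is therefore finite, since otherwise the two plays would have the same winner.

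It thus contains $n+1$ distinct values of $y$. Two of them occur in the same state, say at indices $i$ and $i'$. The vector $v=u_i-u_{i'}$ satisfies $h(v)=0$ and $1\le|v(2)|\le n$. Moreover, $(s_i,u_{i'})$ is a witness for $d+v$, and $(s_i,u_i)$ is a witness for $d-v$. There are finitely many possible $v$, so one of them occurs for arbitrarily low $y_0$. This proves the claim.

By the claim, we can move the second coordinate of a good vector in either direction by steps of size between $1$ and $n$. Hence some good $d$ has $0\le d(2)<n$. Since winning regions are upward closed, $d(1)\le-1$. Thus $\delta=h(d)+1\le\alpha n\le2n^2$.\qed
\end{proof}

\head{Compressing the frontiers.}
We next translate the frontiers so that they start close to each other. Let $\Gamma=8n^2$ and $D=n\Gamma$. Choose $\tau\ge t_0$ larger than $|\theta(s)|$ for all proper $s$, and so large that $\alpha_s<\alpha_{s'}$ implies $X_s(\tau)<X_{s'}(\tau)$.

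Sort the values $X_s(\tau)$ for $s\in R$. Move the least one to $0$, and shorten to $\Gamma$ every gap between consecutive values that is longer than $\Gamma$. Let $g_s$ be the amount subtracted from $X_s(\tau)$, and put $Y_s(t)=X_s(t)-g_s$. Then $0\le Y_s(\tau)\le(n-1)\Gamma$. By monotonicity and Lemma~\ref{lem:osc},
\begin{equation}\label{eq:Y}
Y_s(t)\ge0\ \text{ for }t\ge\tau,\qquad Y_s(\tau)\le Y_s(\tau+1)\le D .
\end{equation}

\begin{lemma}\label{lem:compress}
Let $s,s'\in R$ and $t,t'\ge\tau$, with $|t-t'|\le1$, and let $|a|\le1$. If $X_s(t)+a\ge X_{s'}(t')$, then $g_{s'}\le g_s$ and $Y_s(t)+a\ge Y_{s'}(t')$.
\end{lemma}

\begin{proof}
This is clear if $g_s=g_{s'}$. Suppose that $g_s<g_{s'}$. Then $X_s(\tau)<X_{s'}(\tau)$, and a shortened gap lies between these values. So $\alpha_s\le\alpha_{s'}$ and $Y_{s'}(\tau)\ge Y_s(\tau)+\Gamma$. Applying Lemma~\ref{lem:osc} to both states,
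\[
Y_{s'}(t')-Y_s(t)\ \ge\ \Gamma+\alpha_{s'}(t'-\tau)-\alpha_s(t-\tau)-4n^2\ \ge\ \Gamma-2n-4n^2\ \ge\ 2 .
\]
This gives $X_{s'}(t')>X_s(t)+2$, contrary to the hypothesis. If $g_{s'}<g_s$, the same computation with the roles exchanged gives $Y_s(t)\ge Y_{s'}(t')+2$, and the conclusion follows.\qed
\end{proof}

\head{Reduction to an energy game.}
Think of the moment when $y$ drops to $-\tau-1$ as the start of an excursion, which ends when $y$ returns to $-\tau$. The compressed frontiers describe the effect of an excursion with small numbers, although $\tau$ may be huge. Since the moves of $G$ are invariant under translation, \Pone\ can perform the same excursion from any height.

\begin{lemma}\label{lem:credit}
For \Sup\ and \Any, every non-empty state has credit at most $\beta(n)=\kappa(4n,8n^3)+8n^3$.
\end{lemma}

\begin{proof}
We build an energy game $H$. For each $s\in S$, add a state $\hat s$ of \Pone, and redirect to $\hat s$ all edges of $G$ that enter $s$. If $s$ is full, $\hat s$ is a sink with loop $0$. If $s$ is empty, it is a sink with loop $-\one$. If $s$ is proper, $\hat s$ has an edge of weight $0$ to $s$.

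If $s\in R$, then \Pone\ may also \emph{jump} from $\hat s$. He moves with weight $0$ to a new state of \Ptwo, who chooses $s'\in R$ with $g_{s'}\le g_s$ and goes to $\hat s'$ with weight
\[
\bigl(Y_{s'}(\tau)-Y_s(\tau+1),\ 1\bigr).
\]
We add mirror jumps, defined in the same way with the coordinates exchanged, taking $\tau$ large enough for both constructions. The game $H$ has at most $4n$ states, and by~\eqref{eq:Y} its weights are bounded by $D=8n^3$. Fix a proper state $s_0$.

\emph{Step 1: \Pone\ wins $H$ from $\hat s_0$ with some initial sum.} Start with a non-negative sum in $\Win_{s_0}$. He maintains, at each state $\hat s$, that $u\in\Win_s$ and $u\ge-(\tau+1)\one$. This is trivial if $s$ is full, so let $s$ be proper. If $u\ge-\tau\one$, he moves to $s$, and the next edge preserves the invariant, provided that he chooses it suitably when $s\in S_1$. If $y=-\tau-1$, then $s\in R$ and $x\ge X_s(\tau+1)$, and he jumps. The new sum is $(x',-\tau)$ with
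\[
x'\ \ge\ g_s+Y_{s'}(\tau)\ \ge\ X_{s'}(\tau)\ \ge\ \theta(s')\ >\ -\tau ,
\]
so the invariant holds again. The case $x=-\tau-1$ is symmetric. The sum is thus bounded from below, which proves the assertion. By Fact~\ref{fact:energy}, \Pone\ wins $H$ from $(\hat s_0,K\one)$, where $K=\kappa(4n,D)$.

\emph{Step 2: \Pone\ wins $G$ from $(s_0,(K+D)\one)$.} Suppose not, and fix a winning strategy of \Ptwo. No configuration reached against it is winning for \Pone; in particular no full state is reached. We construct a play against it that satisfies the objective.

Player \Pone\ simulates his winning strategy in $H$, which avoids the empty states. He ensures that, at each state $\hat s$, the sum in $G$ is at least the sum in $H$ plus $D\one$. Ordinary moves are copied.

To perform a jump from $\hat s$, he places a marker at $(X_s(\tau+1),-\tau-1)\in\Win_s$ and follows in $G$ a strategy that wins from the marker. The marker moves by the same weights as the real sum, and so it remains winning for the current state $s'$. Let $-t'\le-\tau$ be its height. Since $s'$ is not full, it belongs to $R$, and the first coordinate of the marker is at least $X_{s'}(t')$. If it is larger, \Pone\ \emph{resets} the marker to $(X_{s'}(t'),-t')$ and starts a winning strategy afresh from there. The excursion ends when $t'=\tau$.

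Lemma~\ref{lem:compress} applies to every move of the excursion. Adding up, at all times $g_{s'}\le g_s$, and the real first coordinate has changed by at least
\begin{equation}\label{eq:gain}
Y_{s'}(t')-Y_s(\tau+1)\ \ge\ -D .
\end{equation}
If the excursion ends, the real second coordinate has increased by $1$. The state $s'$ is then a legal answer of \Ptwo\ to the jump, and the real gain is at least the weight of that answer. So the simulation can continue. Mirror jumps are treated symmetrically.

If every excursion ends, then $u\ge0$ holds infinitely often and the objective is satisfied. Suppose that an excursion lasts forever. For \Any, the real first coordinate stays non-negative by~\eqref{eq:gain}, so the objective is satisfied. For \Sup, this case cannot occur. With finitely many resets, the marker would eventually follow a single winning strategy while its second coordinate stays negative. With infinitely many resets, consider the real sum minus the marker. Its second coordinate is a positive constant, and its first coordinate grows with each reset. The real sum would eventually dominate the marker, and would thus be winning for \Pone.

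The constructed play satisfies the objective, which contradicts the choice of the strategy of \Ptwo.\qed
\end{proof}

\subsection{Algorithms and Lower Bounds}\label{sec:algo}

\head{Infimum objective: algorithm.}
By duality, Lemma~\ref{lem:credit} bounds the finite credits for \Inf\ from below. For the upper bound, we look for a long interval that contains no credit. We then identify the empty and the full states by searching through subsets of $S$.

\begin{lemma}\label{lem:inf}
For \Inf, there is a non-decreasing polynomial $\gamma$ such that $|\theta(s)|<\gamma(n)$ for all proper $s$. The full and the empty states can be computed in space polynomial in $n$.
\end{lemma}

\begin{proof}
A non-full state is non-empty for \Any\ in the dual game. By Lemma~\ref{lem:credit}, \Ptwo\ wins from it with sum $-(\beta(n)+1)\one$. Hence $\theta(s)\ge-\beta(n)$.

\emph{Empty states.} For $B\subseteq S$, let $G_B$ be the energy game obtained by turning the states outside $B$ into sinks with loop $0$. Call $B$ \emph{draining} if \Pone\ wins $G_B$ from no configuration with state in $B$. This can be tested by Fact~\ref{fact:energy}.

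The states of a draining set are empty. Indeed, from $(s,u)$ with $s\in B$, let \Ptwo\ play his winning strategy in $G_B$ for the initial sum $\max(u,0)+\one$. Some coordinate of the simulated sum reaches $0$ and later $-1$. When it reaches $0$, at least one move has been made, the state is still in $B$, and the real coordinate is negative. Player \Ptwo\ starts again from there, and so falsifies \Inf.

Let $K=\kappa(n,1)$ and $B_c=\{s\mid\theta(s)>c\}$. These sets decrease with $c$, so $B_c=B_{c+K}$ for some $c\in\{0,K,\dots,nK\}$. This set is draining. Otherwise, by Fact~\ref{fact:energy}, \Pone\ wins $G_{B_c}$ from $(s,K\one)$ for some $s\in B_c$. Played in $G$ from $(s,(c+K)\one)$, his strategy keeps $u\ge c\one$, either forever or until a state of credit at most $c$ is reached. He wins in both cases, contradicting $s\in B_{c+K}$.

So $B_c$ is exactly the set of empty states, and it is the largest draining set. Every other state has credit at most $nK$. We take $\gamma(n)=\beta(n)+n\kappa(n,1)+1$.

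\emph{Full states.} Let $B$ be the set of empty states and $C=\gamma(n)$. Call $T\subseteq S\setminus B$ a \emph{cover} if \Ptwo\ wins $G[T,B,C+1]$ from $(s,-C\one)$ for every $s\notin T$. This can be tested by Lemma~\ref{lem:solve}. The set of full states is a cover, because the truncation is then exact.

Conversely, let $T$ be a cover. From $(s,u)$ with $s\notin T$ and $u\le-C\one$, let \Ptwo\ play as if from $(s,-C\one)$. The play reaches an empty state, or falsifies \Inf, or reaches after at least one move another configuration of the same kind. In the last case he starts again. He wins in all cases, so no state outside $T$ is full. The full states therefore form the least cover.\qed
\end{proof}

\head{Supremum objective: algorithm.}
Here Lemma~\ref{lem:credit} bounds the credits from above. For the lower bound we use auxiliary reachability games, which Lemma~\ref{lem:inf} allows us to solve.

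Let $T\subseteq N\subseteq S$ and $q\in\{1,2\}$. In the game $\Reach_q(T,N)$, player \Pone\ must reach, visiting only states of $N$, a configuration $(s,u)$ such that $u\ge0$, or such that $s\in T$ and $u(q)\ge0$.

This is an \Inf\ game with at most $2n+2$ states. Redirect the edges entering $s$ to a new state $\hat s$ of \Pone. If $s\notin N$, make $\hat s$ a sink with loop $-\one$. If $s\in N$, then \Pone\ may move from $\hat s$, with weight $0$, to $s$ or to a sink with loop $0$. If $s\in T$, he may also move to a sink whose loop adds $1$ to the coordinate other than $q$. A play satisfying \Inf\ must meet the target, and \Pone\ wins by moving to the appropriate sink when the target is met. So the two games have the same winner.

Call $(T,N)$ \emph{renewable} if, for both values of $q$, \Pone\ wins $\Reach_q(T,N)$ from every configuration with state in $T$. By Lemma~\ref{lem:inf}, this can be tested in polynomial space, and it holds as soon as he wins with the initial sum $-\gamma(2n+2)\one$.

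\begin{lemma}\label{lem:sup}
For \Sup, the credits of proper states are bounded in absolute value by a polynomial in $n$. The full and the empty states can be computed in space polynomial in $n$.
\end{lemma}

\begin{proof}
For $C\ge0$, call $(T,N)$ a \emph{$C$-certificate} if it is renewable and \Pone\ wins $G[T,S\setminus N,C+1]$ from $(s,C\one)$ for every $s\in N$.

\emph{Soundness.} We show that the states of $T$ are then full, and those of $N$ are non-empty. Player \Pone\ plays in phases of two kinds.
\begin{enumerate}
\item From $(s,u)$ with $s\in T$, he picks $L>\max(C,x,y)$ and plays his strategy for $\Reach_q(T,N)$ from $(s,u-L\one)$. The value of $q$ alternates among the phases of this kind. The phase ends with $u(q)\ge0$, either in $T$, or in $N$ with $u\ge C\one$.
\item From $(s,u)$ with $s\in N\setminus T$ and $u\ge C\one$, he plays his strategy for the truncated game as if from $(s,C\one)$. The phase lasts forever and satisfies \Sup, or it ends in $T$, or it ends in $N$ with $u\ge C\one$.
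\end{enumerate}
Each phase takes at least one move. If there are infinitely many phases of the second kind, then $u\ge0$ infinitely often. If there are infinitely many of the first kind, then each coordinate is non-negative infinitely often. So \Sup\ holds in all cases.

\emph{Existence.} Let $N$ be the set of non-empty states, $K=\gamma(2n+2)$ and $A_c=\{s\mid\theta(s)\le-c\}$. Choose $c\in\{0,K,\dots,nK\}$ with $A_c=A_{c+K}$, and call this set $A$. It contains all full states.

For $s\in A$, let \Pone\ play a winning strategy from $(s,-(c+K)\one)$. The play stays in $N$, and it eventually reaches a winning configuration $(s',u)$ with $u(q)=-c$. Either $u\ge-c\one$, or $u\le-c\one$, and in the latter case $s'\in A$. Translating by $c\one$, he wins $\Reach_q(A,N)$ from $(s,-K\one)$. Hence $(A,N)$ is renewable.

Let $C\ge0$ exceed $|\theta(s)|$ for all proper $s$. Every configuration at which $G[A,S\setminus N,C+1]$ stops in favor of \Ptwo\ is losing for \Pone\ in $G$. So a winning strategy in $G$ from $(s,C\one)$, for $s\in N$, also wins this truncated game. Thus $(A,N)$ is a $C$-certificate.

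By soundness, $A$ is exactly the set of full states. With Lemma~\ref{lem:credit}, proper states satisfy $-nK<\theta(s)\le\beta(n)$. We may therefore take $C=nK+\beta(n)+1$. The pair $(A,N)$ is the componentwise largest $C$-certificate, and we find it by testing all pairs with Lemmas~\ref{lem:solve} and~\ref{lem:inf}.\qed
\end{proof}

\head{Lower bounds.}
We simulate $r$ counters with $r+1$ dimensions. The case $r=2$ will serve in Sect.~\ref{sec:three}.

An \emph{$r$-counter game} has finitely many control states, divided between the players, and counters $c\in\N^r$. Each transition has an update in $\Z^r$ and a guard, which is a conjunction of atoms $c_j\le a$ or $c_j\ge a$ with $a\in\Z$. We assume that the guards keep the counters non-negative, and that some transition is always enabled. We encode $c$ by the sum
\[
e(c)=(-c_1-1,\ \dots,\ -c_r-1,\ c_1+\dots+c_r).
\]

\begin{lemma}\label{lem:sim}
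Let $r\in\{1,2\}$. Reachability of a control state in an $r$-counter game reduces in polynomial time to the threshold problem with $r+1$ dimensions, for both \Inf\ and \Sup. Unary constants give unary weights.
\end{lemma}

\begin{proof}
For each atom we give a gadget which, entered with sum $e(c)$, is won by \Pone\ iff $c$ satisfies the atom, under both objectives. To \emph{check} a set of coordinates means to enter a sink whose loop is $0$ on them and $1$ on the others.
\begin{itemize}
\item For $c_j\le a$, add $a+1$ to coordinate $j$ and check it.
\item For $c_1\ge a$ with $r=1$, subtract $a$ from coordinate $2$ and check it.
\item For $c_1\ge a$ with $r=2$, add $(0,1,-a)$ and enter a state of \Pone\ with a loop $(-1,1,-1)$ and an exit that checks coordinates $2$ and $3$. Looping forever loses. After $z$ loops, the checked values are $z-c_2$ and $c_1+c_2-a-z$. Both are non-negative for some $z\in\N$ iff $c_1\ge a$. The atom $c_2\ge a$ is symmetric.
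\end{itemize}
Start with sum $e(c)$ for the initial counters $c$. The owner of the control state proposes a transition. The opponent either accepts it, and the weight is the corresponding change of $e(c)$, or challenges an atom of its guard. A challenge by \Ptwo\ leads to the gadget of the atom. A challenge by \Pone\ leads to the gadget of its negation, which is again an atom. A player who proposes a disabled transition can thus be defeated, and a player who challenges a true atom loses. The winner is therefore decided by the plays that follow the counter game faithfully.

Make the target a sink with loop $\one$. A faithful play that reaches it satisfies both objectives. A faithful play that avoids it has a negative first coordinate forever, and satisfies neither.\qed
\end{proof}

Reachability games on one counter with binary updates are EXPSPACE-hard~\cite{Hun15,JOS23}. In the model of~\cite{JOS23}, moves that make the counter negative are disabled, the goal is to reach a given state with counter zero, and \Pone\ loses at other dead ends. Guards express all of this.

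With unary constants, the problem is PSPACE-hard, because non-emptiness of alternating finite automata over a one-letter alphabet is~\cite{JS07}. Indeed, \Pone\ chooses the length of the word by incrementing the counter. The players then resolve the transitions of the automaton, with one decrement per letter, and \Pone\ wins if the state is accepting when the counter is zero.

\head{Summary.}
Lemmas~\ref{lem:inf} and~\ref{lem:sup} compute an exact truncation with $C$ polynomial in $n$. Lemma~\ref{lem:solve} solves it in space polynomial in $n$. Lemma~\ref{lem:sim} with $r=1$ gives the matching lower bounds.

\begin{theorem}\label{thm:two}
In two-dimensional games, the threshold problems for the infimum and the supremum total-payoff are EXPSPACE-complete. They are PSPACE-complete when the weights and the threshold are written in unary.
\end{theorem}

\section{Games with Three or More Dimensions}\label{sec:three}

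\head{Infimum objective.}
A play satisfying \Inf\ eventually stays in $\N^k$, where Dickson's lemma applies. As a result, wins of \Pone\ have finite proofs.

\begin{lemma}\label{lem:re}
In any dimension, the threshold problem for \Inf\ is in $\Sigma^0_1$, and finite memory suffices for \Pone.
\end{lemma}

\begin{proof}
Consider finite trees labeled by configurations, with the initial configuration at the root. An inner node of \Pone\ has one successor configuration as its child, and an inner node of \Ptwo\ has all of them. Call such a tree \emph{self-covering} if each leaf $(s,u)$ has a strict ancestor $(s,u')$ with $u'\le u$ such that all sums from that ancestor to the leaf, both included, are non-negative. This property is decidable. We show that \Pone\ wins iff a self-covering tree exists.

Unfold a winning strategy. Every infinite branch is eventually non-negative, so by Dickson's lemma it contains a node that qualifies as a leaf. Cut each branch at the first such node. By K\"onig's lemma the result is finite.

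Conversely, let \Pone\ follow a self-covering tree, going back from each leaf to its ancestor. This uses finite memory, and the real sum always dominates the current label. Count the nodes with a sum outside $\N^k$ on the path from the root to the current node. Going back leaves this count unchanged, and entering such a node increases it. It is bounded by the number of nodes, so \Inf\ holds.\qed
\end{proof}

\head{Supremum objective.}
Under \Sup, the coordinates may be non-negative at different times, and the argument above fails. The two counters of a machine can take turns being zero while the other one stores its memory.

\begin{lemma}\label{lem:analytic}
The threshold problem for \Sup\ is in $\Sigma^1_1$ in any dimension, and it is $\Sigma^1_1$-hard with three dimensions.
\end{lemma}

\begin{proof}
By K\"onig's lemma, a strategy of \Pone\ wins iff for every $i$ there is $j$ such that, on each consistent prefix of length $j$, each coordinate is non-negative at some position between $i$ and $j$. This condition is arithmetical in the strategy, which gives membership.

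It is $\Sigma^1_1$-hard to decide whether a nondeterministic two-counter machine has a computation visiting a given location infinitely often~\cite{AH94}. We first apply Minsky's encoding~\cite{Min67}, which represents the counters $(a,b)$ by $(2^a3^b,0)$ and performs each instruction by a terminating subroutine. At each visit to the given location, we insert a further subroutine. It takes a \emph{marked} transition with counters $(c,0)$, transfers them to $(0,c)$, takes a second marked transition, and restores $(c,0)$. Blocked computations are sent to an unmarked loop.

View this machine as a two-counter game controlled by \Pone, without a target, and apply the construction of Lemma~\ref{lem:sim}. After each accepted marked transition, insert two edges of weights $(1,1,0)$ and $(-1,-1,0)$. On a faithful play, the third coordinate is always non-negative. The first two are negative, except between two inserted edges. There the sum is $(-c,0,c)$ for the first marked transition, and $(0,-c,c)$ for the second. So a faithful play satisfies \Sup\ iff it visits the given location infinitely often.\qed
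\end{proof}

\head{Summary.}
Halting of two-counter machines is $\Sigma^0_1$-complete~\cite{Min67}. By Lemma~\ref{lem:sim} with $r=2$, it reduces to \Inf\ with three dimensions. Adding coordinates that are constantly zero extends both lower bounds to larger $k$.

\begin{theorem}\label{thm:three}
For every $k\ge3$, the threshold problem in $k$-dimensional games is $\Sigma^0_1$-complete for the infimum total-payoff and $\Sigma^1_1$-complete for the supremum total-payoff, under many-one reductions.
\end{theorem}

\begin{remark}
There is a three-dimensional game in which \Pone\ wins \Sup\ but has no computable winning strategy. Otherwise the quantifier over strategies in the proof of Lemma~\ref{lem:analytic} could range over programs, and the problem would be arithmetical.
\end{remark}

\section{Discussion}

\head{Conclusion.}
Theorems~\ref{thm:two} and~\ref{thm:three} give the exact complexity of both total-payoff objectives for all $k\ge2$. With two dimensions, these games are as hard as one-counter games and no harder, although both sums range over all of $\Z$. With three, the infimum and supremum objectives have very different degrees of undecidability.

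\head{Future work.}
Our bounds on the credits inherit the large exponent of Fact~\ref{fact:energy}, and we have not tried to optimize them. The optimal bounds remain to be found, as does the exact memory needed for the two-dimensional infimum objective. It would also be interesting to extend Sect.~\ref{sec:two} to conjunctions of total-payoff and parity objectives, where returning to the positive quadrant infinitely often is no longer enough to win.

\end{document}
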